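\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{pf}{\noindent{\sc Proof.}}{\hfill$\square$\medskip}

\title{An upper bound for the fifth maximal projection constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda(m)$ be the largest absolute projection constant of a real $m$-dimensional normed space. Der\c{e}gowska, Fickus, Foucart, and Lewandowska proved that $\lambda(5)\ge 5(11+6\sqrt5)/59\approx 2.06919$ and conjectured that equality holds. The best explicit upper bound has been $(1+2\sqrt7)/3\approx 2.09717$. Using a positivity constraint of degree seven on triples of lines, we prove that $\lambda(5)\le 2.089$. This closes $29\%$ of the gap and shows that the conjectured value is correct to within one percent. The conjecture itself remains open.
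\end{abstract}

\section{Introduction}

For a finite-dimensional subspace $Y$ of a real Banach space $X$, the \textit{relative projection constant} $\lambda(Y,X)$ is the infimum of the norms of the linear projections from $X$ onto $Y$. Its supremum over all pairs $Y\subset X$ with $\dim Y=m$ is the \textit{maximal absolute projection constant} $\lambda(m)$. Restricting to $X=l_\infty^{(n)}$ gives the \textit{maximal relative projection constant} $\lambda(m,n)$, and one has $\lambda(m)=\sup_n\lambda(m,n)$ (see \cite[III.B.5]{W}).

For $m>1$, the value of $\lambda(m)$ is known only when $m=2,3,7,23$ (see \cite{CL,DL}). In dimension five, two mutually unbiased equiangular tight frames were used in \cite{DFFL} to show that
$$
\lambda(5)\ge\lambda(5,16)\ge \frac{5}{59}(11+6\sqrt5)\approx 2.06919,
$$
and equality was conjectured there. Later numerical searches \cite{STW} returned the same value. We approach the conjecture from above and prove that
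$$
\lambda(5)\le 2.089 .
$$

Our starting point is a formula of Chalmers and Lewicki \cite{CLe}.

\begin{thm}\label{formula}
For integers $n\ge m$,
$$
\lambda(m,n)=\max\Big\{\sum_{i,j=1}^n w_iw_j|U^\top U|_{ij}:\ w\in\R^n_+,\ \|w\|_2=1,\ U\in\R^{m\times n},\ UU^\top={\rm I}_m\Big\}.
$$
\end{thm}

The known upper bounds are collected next. The first is from \cite{KLL} (see also \cite[Theorem 1.2]{DFFL}). The second was stated in \cite{KT} and proved by Der\c{e}gowska and Lewandowska \cite{DL}, building on Bukh and Cox \cite{BC}.

\begin{thm}\label{known}
For $n\ge m$, let $\delta_{m,n}:=\frac mn\big(1+\sqrt{(n-1)(n-m)/m}\,\big)$. Then $\lambda(m,n)\le\delta_{m,n}$, with equality exactly when $\R^m$ has an equiangular tight frame of $n$ vectors. Moreover, $\lambda(m)\le\delta_{m,m(m+1)/2}$.
\end{thm}

In particular, $\lambda(5)\le\delta_{5,15}=(1+2\sqrt7)/3=2.0971675\ldots$. Sivashankar, Tang, and Wakhare \cite{STW} lowered the general bound by $m/(2(2m)^{4m+8})$ for even $m\ge4$ such that $m+2$ is not a square. We know of no published explicit improvement for $m=5$.

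The bound $\delta_{5,15}$ would be attained by $15$ equiangular lines in $\R^5$. Projecting along one of them would give a spherical $4$-design of $14$ points on $S^3$. Such a design is excluded by linear programming alone, since Gorbachev and Martyanov \cite{GM} found the Delsarte bound for this problem to be $14.56\ldots$. We express this obstruction by an explicit polynomial of degree seven and show that it survives sizeable perturbations. Positivity on the orthogonal complement of a point is the principle behind the three-point bounds of Bachoc and Vallentin \cite{BV} and of Cohn and Woo \cite{CW}.

Section 2 derives what pairs of vectors reveal about an extremal configuration. Section~3 estimates an energy of triples from below and from above. Section 4 compares the two estimates and discusses what remains of the conjecture. The inequalities in one real variable are proved in an appendix.

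\section{The Extremal Configuration}

Put $s(x,y):=1$ if $\langle x,y\rangle\ge0$ and $s(x,y):=-1$ otherwise. Below, $x,y,z$ are independent random unit vectors in $\R^5$ with a common finitely supported distribution. We write $\E_y$ for the expectation in $y$ alone and set
$$
a:=|\langle x,y\rangle|,\qquad b:=|\langle x,z\rangle|,\qquad c:=|\langle y,z\rangle|,\qquad \sigma:=s(x,y)s(x,z)s(y,z).
$$
Permuting $a,b,c$ does not change the distribution of $(a,b,c,\sigma)$. Let $M:=\E\,xx^\top$.

\begin{lemma}\label{reduction}
For each $n\ge5$, there are a distribution as above and a number $\Lambda\ge\lambda(5,n)$ such that every $x$ in the support satisfies
\begin{equation}\label{stat}
\E_y\,a=\Lambda\langle Mx,x\rangle
\qquad\mbox{and}\qquad
\E_y[s(x,y)y]=\Lambda\big(2Mx-\langle Mx,x\rangle x\big).
\end{equation}
\end{lemma}

\begin{pf}
Let $\Lambda$ be the maximum of
$$
\sum_{i,j=1}^n p_ip_j|\langle x_i,x_j\rangle|\Big/\sum_{i,j=1}^n p_ip_j\langle x_i,x_j\rangle^2
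$$
over nonzero $p\in\R^n_+$ and unit vectors $x_1,\dots,x_n\in\R^5$. It exists because we may normalize $\sum p_i=1$, and then the denominator is at least $1/5$.

Take maximizers $w,U$ in Theorem \ref{formula}, write the columns of $U$ as $u_i=\|u_i\|x_i$, and put $p_i=w_i\|u_i\|$. The numerator equals $\lambda(5,n)$. By the arithmetic--geometric mean inequality, the denominator is at most $\sum_{i,j}w_i^2\langle x_i,u_j\rangle^2=1$. Hence $\Lambda\ge\lambda(5,n)$.

Now use a normalized maximizer of the quotient as the distribution, and freeze its signs $s_{ij}=s(x_i,x_j)$. The smooth function $\sum p_ip_j(s_{ij}\langle x_i,x_j\rangle-\Lambda\langle x_i,x_j\rangle^2)$ is nonpositive for all $p\in\R^n_+$ and all unit vectors, and it vanishes at the maximizer. Let $p_i>0$ and $x=x_i$. Differentiating in $p_i$ gives the first identity in \eqref{stat}. Differentiating in $x_i$ along the sphere shows that $\E_y[s(x,y)y]-2\Lambda Mx$ is a multiple of $x$, and the first identity determines the multiple.
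\end{pf}

\textit{Until the end of Section 3, we fix such a distribution and assume that $\Lambda\ge2.089$.} Let $\alpha:=1/\sqrt7$. For $t\in[0,1]$, define $\bar t:=\sqrt{1-t^2}$ and
\begin{align*}
\eps(t)&:=t-\alpha, & K(t)&:=(7t^2-1)/6, & \omega(t)&:=(1-\alpha)K(t)^2, & e(t)&:=\eps(t)-\omega(t).
\end{align*}
Thus $e$ measures the deviation from $\alpha$ but also vanishes at $1$. We shall need the nonnegative function
\begin{align*}
g(t)&:=(1-t)(t-\alpha)^2(t+1+2\alpha)\\
&\phantom{:}=-t^4+(1+2\alpha+3\alpha^2)t^2-2\alpha(1+\alpha)^2t+\alpha^2(1+2\alpha).
\end{align*}
With $\Delta:=M-{\rm I}_5/5$, set
$$
\Gamma:=\E\,g(a),\qquad A:=\|\Delta\|_F^2=\E\,a^2-\tfrac15,\qquad D:=\E\big[a^4-\tfrac23a^2+\tfrac1{21}\big].
$$
The last polynomial is the monic Gegenbauer polynomial of degree four for $S^4$, so $D\ge0$ (see \cite{Sch}). Finally, set
$$
\zeta:=\sqrt{D+1.48A},\qquad \xi:=\tfrac76\sqrt{D+\tfrac8{21}A},\qquad \kappa:=\tfrac1{15}+\xi .
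$$
Since $\zeta^2\ge1.099A+\frac{36}{49}\xi^2$, we have $\xi\le\frac76\zeta$ and, by Cauchy--Schwarz,
\begin{equation}\label{CS}
1.942\sqrt A+0.623\,\xi\le2\zeta,\qquad 2.772\sqrt A+0.96\,\xi\le2.9\,\zeta .
\end{equation}

Part (i) of the next lemma records the slack in the proof of Theorem \ref{known}, as in \cite{STW}.

\begin{lemma}\label{budget}
With $B:=0.002345$, the following hold.
\begin{enumerate}
\item[(i)] $\Lambda\le\delta_{5,15}$ and $\Gamma+\zeta^2\le B$. In particular, $\|M\|\le0.24$ and $\sqrt\kappa\le0.351$.
\item[(ii)] $\E_y\,K(a)^2\le\kappa$ for every $x$.
\item[(iii)] The quantity $R:=\E[e(a)e(b)]$ satisfies $0\le R\le(0.00164+2\zeta\sqrt\kappa)^2$.
\end{enumerate}
\end{lemma}

\begin{pf}
Insert $\E\,a=\Lambda(\frac15+A)$ and $\E\,a^4=\frac3{35}+\frac23A+D$ into the expansion of $g$. This gives
$$
\Gamma+D+\Big(2\alpha(1+\alpha)^2\Lambda-2\alpha-\tfrac{16}{21}\Big)A=\tfrac25\alpha(1+\alpha)^2(\delta_{5,15}-\Lambda).
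$$
For $\Lambda\ge2.089$, the coefficient of $A$ exceeds $1.48$ and the right-hand side is less than $B$. Together with $\|M\|\le\frac15+\sqrt A$, this proves (i).

In the $15$-dimensional space of symmetric matrices, the unit vectors
$$
\phi(x):=\sqrt{7/6}\,(xx^\top-{\rm I}_5/5)+{\rm I}_5/\sqrt{75}
$$
satisfy $\langle\phi(x),\phi(y)\rangle=K(a)$. The operator $\mathcal M:=\E\,\phi(x)\otimes\phi(x)$ has trace one, so
$$
\|\mathcal M-{\rm I}_{15}/15\|_F^2=\E\,K(a)^2-\tfrac1{15}=\xi^2 .
$$
Hence $\|\mathcal M\|\le\kappa$, and (ii) follows from $\E_yK(a)^2=\langle\mathcal M\phi(x),\phi(x)\rangle$.

By \eqref{stat} and the identity $\alpha+(1-\alpha)/15=\delta_{5,15}/5$,
$$
\E_y\,e(a)=\frac{\Lambda-\delta_{5,15}}5+\Lambda\sqrt{\tfrac67}\,\langle\Delta,\phi(x)\rangle-(1-\alpha)\big\langle(\mathcal M-{\rm I}_{15}/15)\phi(x),\phi(x)\big\rangle .
$$
As $\|\mathcal M\|\le\kappa$, the three terms have $L_2$-norms at most $0.00164$, $1.942\sqrt{\kappa A}$, and $0.623\sqrt\kappa\,\xi$. Since $R=\E_x(\E_y\,e(a))^2$, part (iii) follows from \eqref{CS}.
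\end{pf}

We also need to know how often a given pair lies in a triple with $\sigma=-1$.

\begin{lemma}\label{wedge}
Let $d_0(t):=0.4-0.436\,\eps(t)$. For $y,z$ in the support, the conditional probability $d(y,z)$ that $\sigma=-1$ satisfies
$$
d(y,z)\le d_0(c)+5.33\sqrt A .
$$
\end{lemma}

\begin{pf}
Put $z'=s(y,z)z$ and choose orthonormal $v_+,v_-$ with $y\pm z'=\sqrt{2(1\pm c)}\,v_\pm$. The function $\chi(x):=s(x,y)+s(y,z)s(x,z)$ satisfies $\E_x\chi^2=4(1-d(y,z))$. Expand $\E_x(\chi-\Lambda\langle x,y+z'\rangle)^2\ge0$ and apply \eqref{stat} at $y$ and at $z$. We obtain
\begin{align*}
4(1-d(y,z))&\ge\Lambda^2\Big(3\langle M(y+z'),y+z'\rangle-2(1+c)\big(\langle My,y\rangle+\langle Mz,z\rangle\big)\Big)\\
&=2\Lambda^2(1+c)\big(\tfrac15+\langle\Delta,N\rangle\big),
\end{align*}
where $N:=(2-c)v_+v_+^\top-(1-c)v_-v_-^\top-{\rm I}_5/5$. Moreover,
$$
(1+c)^2\|N\|_F^2=\big((1+c)(2-c)\big)^2+(1-c^2)^2-\tfrac15(1+c)^2\le\tfrac{81}{16}+\tfrac45 .
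$$
Since $2.089\le\Lambda\le\delta_{5,15}$, it follows that $d(y,z)\le1-0.436(1+c)+5.33\sqrt A$, which implies the claim.
\end{pf}

\section{The Three-Point Energy}

Write $s(x,y)y=ax+\bar a\hat y$ and $s(x,z)z=bx+\bar b\hat z$ with unit vectors $\hat y,\hat z\in x^\perp$. When $\bar a$ or $\bar b$ vanishes, use any fixed unit vector of $x^\perp$. With $u:=\langle\hat y,\hat z\rangle$, we have
\begin{equation}\label{cosine}
\sigma c=ab+\bar a\bar b\,u .
\end{equation}
If $a=b=c=\alpha$, then $u=u_\sigma$, where $u_\pm:=(-1\pm\sqrt7)/6$ are the zeros of $q(u):=u^2+\frac u3-\frac16$. Define
$$
h(u):=(1-u)\,q(u)^2\big(\tfrac13-q(u)\big)\qquad\mbox{and}\qquad F:=\bar a^2\bar b^2h(u).
$$
The energy $F$ would vanish on every triple drawn from $15$ equiangular lines. We first show that its mean cannot be small.

\begin{prop}\label{lower}
One has $432\,\E F\ge0.64-16\zeta^2-\big(\sqrt{26}\,\zeta+\sqrt{10\Gamma}\big)^2$.
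\end{prop}

\begin{pf}
Let $P_k$ be the Gegenbauer polynomials for $S^3$, normalized by $P_k(1)=1$. Thus $P_0=1$, $P_1=u$, and
$$
P_2=\frac{4u^2-1}3,\quad P_3=2u^3-u,\quad P_4=\frac{16u^4-12u^2+1}5,\quad P_7=16u^7-24u^5+10u^3-u .
$$
Expanding $h$ gives the key identity
\begin{equation}\label{key}
432\,h=27P_7+P_0-8P_1-\tfrac{33}2P_2-P_3-\tfrac52P_4 .
\end{equation}
For fixed $x$, the number $P_k(u)$ is the inner product of two unit vectors obtained by applying the same map to $\hat y$ and to $\hat z$ (see \cite{Sch}). Therefore $\|f\|_k^2:=\E[f(a)f(b)P_k(u)]$ defines a seminorm on functions on $[0,1]$, and $\|f\|_k^2\le\E f(a)^2$. For $f(t)=\bar t^{\,2}$, identity \eqref{key} yields
\begin{equation}\label{five}
432\,\E F\ge\|f\|_0^2-\tfrac{33}2\|f\|_2^2-\big(8\|f\|_1^2+\|f\|_3^2+\tfrac52\|f\|_4^2\big).
\end{equation}

We have $\|f\|_0^2\ge(\frac45-A)^2\ge0.64-1.6A$. For fixed $x$, the mean of $\bar a^2\bar b^2P_2(u)$ is $\frac43$ times the squared Frobenius norm of the traceless part of the compression of $M$ to $x^\perp$. Hence $\|f\|_2^2\le\frac43A$. The first two terms in \eqref{five} thus contribute at least $0.64-23.6A\ge0.64-16\zeta^2$.

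For $k=1,3,4$, write $f=f_k+r_k$, where
$$
f_1=\bar t\,(\alpha+\bar\alpha-t),\qquad f_3=\frac{t\,\bar t^{\,3}}{\alpha\bar\alpha},\qquad f_4=\tfrac76\,\bar t^{\,4}.
$$
By \eqref{stat}, the vector $\E_y[f_1(a)\hat y]$ is the projection onto $x^\perp$ of $(2\Lambda(\alpha+\bar\alpha)-1)\Delta x$. It follows that $\|f_1\|_1^2\le20\,\E\|\Delta x\|^2\le4.8A$.

In view of \eqref{cosine}, the addition formula for Gegenbauer polynomials (see \cite[Section 9.8]{AAR}) reads
$$
c^4-\tfrac23c^2+\tfrac1{21}=\sum_{k=0}^4Q_k(a)Q_k(b)P_k(u)
$$
with real functions $Q_k$. Comparing the coefficients of $u^4$ and $u^3$, we may take $Q_4=\frac{\sqrt5}4\bar t^{\,4}$ and $Q_3=\sqrt2\,t\,\bar t^{\,3}$. Taking expectations gives $\|Q_3\|_3^2+\|Q_4\|_4^2\le D$. Consequently,
\begin{equation}\label{fk}
8\|f_1\|_1^2+\|f_3\|_3^2+\tfrac52\|f_4\|_4^2\le38.4A+11D\le26\zeta^2 .
\end{equation}

The remainders are
$$
r_1=\bar t\,\eps\Big(1-\frac{t+\alpha}{\bar t+\bar\alpha}\Big),\qquad r_3=\bar t^{\,2}\,\frac{\alpha\bar\alpha-t\bar t}{\alpha\bar\alpha},\qquad r_4=\tfrac76\,\bar t^{\,2}(t+\alpha)\,\eps .
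$$
The fraction in $r_1$ lies in $[0.196,1.49]$, so $r_1^2\le0.65\,\bar t^{\,2}\eps^2$. Concavity of $t\bar t$ gives $|t\bar t-\alpha\bar\alpha|\le\bar\alpha|\eps|$, so $r_3^2\le7\,\bar t^{\,4}\eps^2$. From $\bar t(t+\alpha)\le\frac12+\alpha$ we get $r_4^2\le1.05\,\bar t^{\,2}\eps^2$.

Furthermore, $\bar t^{\,2}\eps^2\le g/(1+\alpha)\le0.726g$. Also $\bar t^{\,4}\eps^2\le0.6g$, because
$$
(1-t)(1+t)^2\le1+t-t^2\le0.6(t+1+2\alpha).
$$
Hence $8r_1^2+r_3^2+\frac52r_4^2\le10g$. By \eqref{fk} and the triangle inequality, the bracket in \eqref{five} is at most $(\sqrt{26}\,\zeta+\sqrt{10\Gamma})^2$.
\end{pf}

To bound $\E F$ from above, we compare $F$ with the deviations of $a,b,c$ from $\alpha$. Let $\mu_-:=0.418$ and $\mu_+:=0.209$, and define nonnegative functions $H_\pm,J_\pm$ on $[0,1]$ by
$$
\begin{array}{c|cccc}
 & H_- & J_- & H_+ & J_+\\ \hline
t\le0.78 & 0.075\,\omega & 0.0785\,\eps^2 & 0.023\,\omega & 0.038\,\eps^2\\
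t>0.78 & 0.15\,g & 0.103\,g & 0.05\,g & 0.103\,g
\end{array}
$$

\begin{lemma}\label{pointwise}
Every triple of unit vectors satisfies
$$
F\le\mu_\sigma L^2+H_\sigma(c)+J_\sigma(a)+J_\sigma(b),\qquad\mbox{where } L:=e(c)-u_\sigma\big(e(a)+e(b)\big).
$$
\end{lemma}

\begin{pf}
Put $\tau:=\bar a\bar b$. We may assume $\tau>0$, since otherwise $F=0$.

Suppose first that $\max(a,b,c)>0.78$. On $[0.78,1)$ the quotient $g/\bar t^{\,2}$ increases, so $g\ge0.2302\,\bar t^{\,2}\ge0.4(1-t)$ on $[0.78,1]$. We use Lemma \ref{hlemma}(i) in three cases.
\begin{itemize}
\item If $a>0.78$, then $F\le0.0237\bar a^2\le J_\sigma(a)$. The same applies to $b$.
\item If $c>0.78$ and $\sigma=1$, then $\tau(1-u)=\tau+ab-c\le1-c$. Thus $F\le0.02(1-c)\le H_+(c)$.
\item If $c>0.78$ and $\sigma=-1$, then $u\le-c$ by \eqref{cosine}. For $c\ge0.9$ this gives $F\le0$. For $c<0.9$, log-concavity of $g$ on $(\alpha,1)$ gives $g(c)\ge\min(g(0.78),g(0.9))>0.07$, so $F\le0.0105\le H_-(c)$.
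\end{itemize}

Suppose now that $a,b,c\le0.78$. Set
$$
\rho:=\eps^2+2\alpha\omega,\qquad \Sigma:=\rho(a)+\rho(b),\qquad \Theta:=\tfrac12\big((a-b)^2+u_\sigma(\bar a-\bar b)^2\big).
$$
Equation \eqref{cosine} can be rewritten as
$$
\tau(u-u_\sigma)=\sigma c-u_\sigma-\tfrac12(1-u_\sigma)(a^2+b^2)+\Theta .
$$
Substitute $c=\alpha+e(c)+\omega(c)$, and $t^2=\alpha^2+2\alpha e(t)+\rho(t)$ for $t=a,b$. Because $\sigma\alpha=\alpha^2+\bar\alpha^2u_\sigma$ and $\sigma u_\sigma=\alpha(1-u_\sigma)$, the result is
$$
\tau(u-u_\sigma)=\sigma L+p,\qquad p:=\sigma\omega(c)-\tfrac12(1-u_\sigma)\Sigma+\Theta .
$$
In the present range, $(\bar a-\bar b)^2\le1.6(a-b)^2$, and we always have $(a-b)^2\le2\Sigma$. Hence $0\le\Theta\le\Sigma$ if $\sigma=-1$, and $0\le\Theta\le1.44\Sigma$ if $\sigma=1$. It follows that
\begin{align*}
-\omega(c)-0.804\,\Sigma&\le p\le0.2\,\Sigma &&\mbox{if }\sigma=-1,\\
-0.363\,\Sigma&\le p\le\omega(c)+1.08\,\Sigma &&\mbox{if }\sigma=1 .
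\end{align*}
Lemma \ref{hlemma}(ii), applied with $v=u_\sigma+\sigma L/\tau$, gives $F\le\mu_\sigma L^2+\tau\psi_\sigma(p)$. By the bounds on $p$,
$$
\psi_-(p)\le0.075\,\omega(c)+0.0603\,\Sigma,\qquad \psi_+(p)\le0.023\,\omega(c)+0.0291\,\Sigma
$$
in the respective cases. To finish, use $\tau\le1$ and the estimate
$$
\tau\Sigma\le\bar a\rho(a)+\bar b\rho(b)\le1.3\big(\eps(a)^2+\eps(b)^2\big)
$$
from Lemma \ref{glemma}(iv).
\end{pf}

\begin{prop}\label{upper}
One has $\E F\le(0.56+2.9\,\zeta)\,\Gamma+0.564\,R$.
\end{prop}

\begin{pf}
Define
\begin{equation}\label{G}
G_-:=0.727e^2+H_-+2J_-,\qquad G_+:=0.241e^2+H_++2J_+ .
\end{equation}
The coefficients of $e^2$ are upper bounds for $\mu_\sigma(1+2u_\sigma^2)$. We also have $2\mu_\sigma u_\sigma(u_\sigma-2)=\beta_0-\beta_1\sigma$, with $0<\beta_0<0.564$ and $0<\beta_1<0.762$. Expanding $L^2$ in Lemma \ref{pointwise} and using the symmetry in $a,b,c$, we get
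\begin{equation}\label{split}
\E F\le\E\,G_\sigma(c)+0.564\,R-\beta_1\E[\sigma e(a)e(b)] .
\end{equation}

By Lemma \ref{wedge} and Lemma \ref{glemma}(ii),
\begin{equation}\label{diag}
\E\,G_\sigma(c)\le\E\big[\big(G_++d_0\,(G_--G_+)\big)(c)\big]+2.772\sqrt A\,\Gamma .
\end{equation}

For the last term of \eqref{split}, the relation $\alpha=c-e(c)-\omega(c)$ gives
$$
-\alpha\,\E[\sigma e(a)e(b)]=-\E[\sigma c\,e(a)e(b)]+\E[\sigma e(a)e(b)e(c)]+\E[\sigma\omega(c)e(a)e(b)] .
$$
Let $\nu:=(\E\,e(a)^2)^{1/2}$. The first term on the right equals $-\E_x\|\E_y[s(x,y)e(a)y]\|^2$, so it is nonpositive. For fixed $x$, Cauchy--Schwarz in $(y,z)$ bounds the second by $\nu\,\E_ye(a)^2$, whose mean is $\nu^3$. The third is at most $\E[\omega(c)e(a)^2]\le(1-\alpha)\kappa\nu^2$, by Lemma \ref{budget}(ii) applied at $y$.

Lemma \ref{glemma}(i) gives $\nu^2\le0.76\,\Gamma\le0.76B$. Therefore
\begin{equation}\label{cross}
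-\beta_1\E[\sigma e(a)e(b)]\le0.762\sqrt7\,\big(\nu+(1-\alpha)\kappa\big)\nu^2\le0.169\,\nu^2+0.96\,\xi\,\Gamma .
\end{equation}
Insert \eqref{diag} and \eqref{cross} into \eqref{split} and apply Lemma \ref{glemma}(iii). This yields
$$
\E F\le\big(0.56+2.772\sqrt A+0.96\,\xi\big)\Gamma+0.564\,R,
$$
and \eqref{CS} completes the proof.
\end{pf}

\section{Epilogue: the bound and the remaining gap}

The two estimates of $\E F$ are incompatible, which gives the main result.

\begin{thm}\label{main}
The fifth maximal absolute projection constant satisfies
$$
2.06918<\frac5{59}(11+6\sqrt5)\le\lambda(5)\le2.089 .
$$
\end{thm}

\begin{pf}
The lower bound is from \cite{DFFL}. Suppose that $\lambda(5,n)\ge2.089$ for some $n$. Then Lemma \ref{reduction} provides a distribution to which Sections 2 and 3 apply. Lemma \ref{budget} and $\kappa\le\frac1{15}+\frac76\zeta$ give
$$
432\cdot0.564\,R\le0.001+0.57\zeta+66\zeta^2+1140\zeta^3 .
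$$
Combine Propositions \ref{lower} and \ref{upper}, using $\Gamma\le B-\zeta^2$ and $2\sqrt{260B}<1.57$. We obtain
\begin{align*}
0.64&\le(252+1253\zeta)(B-\zeta^2)+1.57\zeta+42\zeta^2+432\cdot0.564\,R\\
&\le0.592+5.1\zeta-144\zeta^2\le0.592+\frac{5.1^2}{576}<0.638,
\end{align*}
a contradiction. Thus $\lambda(5,n)<2.089$ for every $n$.
\end{pf}

\begin{rem}{\rm
By \cite{STW}, the $k$th largest adjacency eigenvalue of a graph on $n\ge k\ge2$ vertices is at most $\frac{\lambda(k-1)}{2(k-1)}n-1$. The sixth eigenvalue is therefore at most $0.2089\,n-1$. The previous coefficient was $0.20971\ldots$, and the optimal one is at least $0.2069$ (see \cite{STW}).
}\end{rem}

Theorem \ref{main} does not settle the conjecture of \cite{DFFL}. We can show, however, that a counterexample would need a new sign pattern. Let the columns of $V\in\R^{m\times k}$ and $W\in\R^{m\times l}$, with $k,l>m>1$, be equiangular tight frames of unit vectors. Assume that they are mutually unbiased, meaning that all entries of $V^\top W$ equal $\pm1/\sqrt m$. With $p:=\sqrt m-\delta_{m,k}>0$ and $p':=\sqrt m-\delta_{m,l}>0$, Theorem 2.1 of \cite{DFFL} states that
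$$
\lambda(m,k+l)\ge\gamma:=\sqrt m-\frac{pp'}{p+p'} .
$$
The conjectured value of $\lambda(5)$ is the case $(m,k,l)=(5,6,10)$. Let $G$ be the Gram matrix of the columns of $[V\,|\,W]$, and let $S:=\sgn G$.

\begin{prop}\label{local}
Let $w,U$ be admissible in Theorem \ref{formula}. Suppose that $\sgn(U^\top U)$ is obtained from $S$ by repeating, deleting, or permuting indices and by conjugating with a diagonal sign matrix. Then $\sum_{i,j}w_iw_j|U^\top U|_{ij}\le\gamma$. In particular, the configuration of \cite{DFFL} is a local maximizer in Theorem \ref{formula}.
\end{prop}

\begin{pf}
Let $\varphi=\sqrt{(k-m)/(m(k-1))}$ be the common modulus of the off-diagonal entries of $V^\top V$. Since ${\rm I}_k\succeq\frac mkV^\top V$,
$$
\sgn(V^\top V)=\varphi^{-1}V^\top V-(\varphi^{-1}-1){\rm I}_k\preceq\delta_{m,k}V^\top V,
$$
and likewise for $W$. Also $\sgn(V^\top W)=\sqrt m\,V^\top W$. So the quadratic form of $\gamma G-S$ at $(v,v')\in\R^k\times\R^l$ is at least $\|pVv-p'Wv'\|^2/(p+p')\ge0$.

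The listed operations preserve the inequality $S\preceq\gamma G$. Hence $\sgn(U^\top U)\preceq\gamma G'$ for a positive semidefinite $G'$ with unit diagonal. With $T={\rm diag}[w]$,
$$
\sum_{i,j}w_iw_j|U^\top U|_{ij}=\tr\big(T\sgn(U^\top U)T\,U^\top U\big)\le\gamma\tr(TG'T)=\gamma .
$$
The configuration of \cite{DFFL} has value $\gamma$ and sign matrix $S$. Since $S$ has no zero entry, small perturbations leave it unchanged.
\end{pf}

\begin{rem}{\rm
These local maxima need not be global. For every $s\ge2$, such frames are constructed in \cite{DFFL} with $m=(4^s-1)/3$ and $k,l=2^{s-1}(2^s\mp1)$, and it is suggested there that $\lambda(m,4^s)=\gamma$ could hold. This fails for all large $s$, because
$$
\frac{\gamma}{\sqrt m}\to\frac{1+1/\sqrt3}2\approx0.789,\qquad\mbox{whereas}\qquad\frac{\lambda(m,4^s)}{\sqrt m}\to\sqrt{\frac23}\approx0.816 .
$$
The first limit follows from $k/m,\,l/m\to3/2$. For the second, Theorem \ref{known} gives the upper estimate. For the lower one, take $v=2r+1$ with a prime $r\equiv7\pmod{12}$. A Steiner triple system on $v$ points and a Paley Hadamard matrix of order $r+1$ yield a real equiangular tight frame of $n'=v(v+1)/2$ vectors in dimension $m'=v(v-1)/6$ (see \cite{FMT}). Choose the largest such $r$ with $n'-m'\le2m$. Then $m'\le m$, and $m'/m\to1$ by the prime number theorem for progressions. Adding an identity block and zero columns in Theorem \ref{formula} gives $\lambda(m,4^s)\ge\lambda(m',n')=\delta_{m',n'}\sim\sqrt{2m/3}$.
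}\end{rem}

\section*{Appendix}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{A.\arabic{lemma}}

We prove here the inequalities in one variable that were used in Section 3.

\begin{lemma}\label{hlemma}
Let $u\in[-1,1]$.
\begin{enumerate}
\item[(i)] One has $h(u)\le0.0237$ and $h(u)\le0.02(1-u)$. Moreover, $h(u)\le0.0105$ if $u\notin(u_-,u_+)$, and $h(u)\le0$ if $u\notin(-0.9,0.56)$.
\item[(ii)] Let $\psi_-(p):=\max(0.092p,-0.075p)$ and $\psi_+(p):=\max(0.023p,-0.08p)$. Then
$$
h(u)\le\mu_\sigma(v-u_\sigma)^2+\psi_\sigma(u-v)\qquad\mbox{for all } v\in\R \mbox{ and }\sigma=\pm1 .
$$
\end{enumerate}
\end{lemma}

\begin{pf}
All zeros of $h$ are real. They are the double zeros $u_-\approx-0.60763$ and $u_+\approx0.27429$, and the simple zeros $1$ and $(-1\pm\sqrt{19})/6$. This gives the claim on the sign of $h$. It also shows that $h$ and the quintics $h(u)/(u-u_\sigma)^2$ have exactly one critical point between any two consecutive distinct zeros.

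Since $q\ge-7/36$, we have $q^2(\frac13-q)\le0.02$. When $q\ge0$, we have $q^2(\frac13-q)\le4/729$, and $1.9\cdot4/729<0.0105$. The maximum of $h$ on $[u_-,u_+]$ is $0.02362\ldots$, attained near $-0.201$. This proves (i).

Each of the two quintics has two positive local maxima in $[-1,1]$, the smaller of which is below $0.01$. The larger is $0.4175\ldots$, near $-0.622$, for $\sigma=-1$, and $0.2085\ldots$, near $0.148$, for $\sigma=1$. Thus
\begin{equation}\label{quad}
h(u)\le\mu_\sigma(u-u_\sigma)^2\qquad\mbox{on }[-1,1].
\end{equation}
Next, $h''(u)=42u^5-30u^3-\frac29u^2+\frac{67}{18}u-\frac2{27}$ has five real zeros. The largest is near $0.755$. The other four and the values of $h'$ there, rounded to the digits shown, are
$$
\begin{array}{c|cccc}
u&-0.733&-0.421&0.020&0.379\\ \hline
h'(u)&-0.0746&0.0912&-0.0794&0.0225
\end{array}
$$
Consequently, within $[-0.9,0.56]$, we have $h'\ge-0.075$ to the left of $u_-$ and $h'\le0.092$ to its right. Likewise, $h'\ge-0.08$ to the left of $u_+$ and $h'\le0.023$ to its right.

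For (ii) we may assume $u\in[-0.9,0.56]$. Let $v'$ be the point nearest to $v$ on the segment joining $u_\sigma$ to $u$. The bounds on $h'$ give $h(u)-h(v')\le\psi_\sigma(u-v')\le\psi_\sigma(u-v)$. By \eqref{quad}, $h(v')\le\mu_\sigma(v'-u_\sigma)^2\le\mu_\sigma(v-u_\sigma)^2$. Adding the two estimates proves (ii).
\end{pf}

\begin{lemma}\label{glemma}
With $G_\pm$ as in \eqref{G}, the following hold on $[0,1]$:
\begin{enumerate}
\item[(i)] $e^2\le0.76\,g$;
\item[(ii)] $0\le G_--G_+\le0.52\,g$;
\item[(iii)] $G_++d_0\,(G_--G_+)+0.169\,e^2\le0.56\,g$;
\item[(iv)] $\bar t\,(\eps^2+2\alpha\omega)\le1.3\,\eps^2$.
\end{enumerate}
\end{lemma}

\begin{pf}
The inequalities $G_-\ge G_+$ and $d_0>0$ are clear from the definitions. Write $\omega=\beta\eps^2$ with $\beta(t):=\frac{49}{36}(1-\alpha)(t+\alpha)^2$, so that $e=\eps(1-\beta\eps)$.

Suppose first that $t\le0.78$, so $|\eps|\le0.403$. We have
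$$
(1-\beta\eps)^2=1-2\beta(\alpha)\eps+\Big(\beta^2-2\,\frac{\beta-\beta(\alpha)}{\eps}\Big)\eps^2 .
$$
The expression in large parentheses is $\beta^2$ minus an affine function, hence convex. Its values at $t=0$ and $t=0.78$ are about $-1.905$ and $-1.952$, so it is at most $-1.9$. Expanding also $\omega$ and $g$ in powers of $\eps$, we obtain
\begin{align*}
e^2&\le(1.0002-0.968\eps-1.9\eps^2)\,\eps^2,\\
\omega&\le(0.484+1.28\eps+0.85\eps^2)\,\eps^2,\\
g&\ge(1.327-1.512\eps-\eps^2)\,\eps^2 .
\end{align*}
Substitute these into the upper bounds claimed in (i), (ii), and (iii). In each case, the right-hand side minus the left-hand side is at least $\eps^2$ times, respectively,
\begin{gather*}
0.0083-0.182|\eps|+1.14\eps^2,\qquad 0.0977-0.383|\eps|+0.359\eps^2,\\
0.0089-0.06|\eps|+0.22\eps^2 .
\end{gather*}
In the last expression, a cubic term was absorbed using $|\eps|\le0.403$. The first and third quadratics have negative discriminant. The second decreases in $|\eps|$ on $[0,0.403]$ and is positive at $0.403$.

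Suppose now that $t>0.78$. We have $e=\eps(1-t)\theta(t)$, where $\theta$ is a positive multiple of $t^2+(1+\alpha)t+1+\alpha-\alpha^2$. On $[0.78,1)$, we have $\theta'/\theta<2$ and $1/(1-t)>4$. Hence $e^2/g=(1-t)\theta^2/(t+1+2\alpha)$ decreases there. Its value at $0.78$ is $0.5296\ldots$, so $e^2\le0.53g$. This gives (i), and it gives (ii) because $G_--G_+=0.486e^2+0.1g$. Since $d_0\le0.225$, part (iii) follows from
$$
(0.41+0.225\cdot0.486)\cdot0.53+0.256+0.0225<0.56 .
$$

Finally, the critical points of $\bar t\,(1+2\alpha\beta(t))$ in $(0,1)$ are zeros of a cubic whose coefficients change sign once. There is exactly one, near $t=0.54$, and it gives the maximum $1.295\ldots$. This proves (iv).
\end{pf}

\begin{thebibliography}{00}

\bibitem{AAR} G. E. Andrews, R. Askey, R. Roy, {\it Special Functions,} Cambridge University Press, Cambridge, 1999.

\bibitem{BV} C. Bachoc, F. Vallentin, {\it New upper bounds for kissing numbers from semidefinite programming,} J. Amer. Math. Soc. 21 (2008), 909--924.

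\bibitem{BC} B. Bukh, C. Cox, {\it Nearly orthogonal vectors and small antipodal spherical codes,} Isr. J. Math. 238 (2020), 359--388.

\bibitem{CLe} B. L. Chalmers, G. Lewicki, {\it Three-dimensional subspace of $l_\infty^{(5)}$ with maximal projection constant,} J. Funct. Anal. 257/2 (2009), 553--592.

\bibitem{CL} B. L. Chalmers, G. Lewicki, {\it A proof of the Gr\"unbaum conjecture,} Studia Math. 200 (2010), 103--129.

\bibitem{CW} H. Cohn, J. Woo, {\it Three-point bounds for energy minimization,} J. Amer. Math. Soc. 25 (2012), 929--958.

\bibitem{DFFL} B. Der\c{e}gowska, M. Fickus, S. Foucart, B. Lewandowska, {\it On the value of the fifth maximal projection constant,} J. Funct. Anal. 283/10 (2022); arXiv:2206.01596.

\bibitem{DL} B. Der\c{e}gowska, B. Lewandowska, {\it A simple proof of the Gr\"unbaum conjecture,} J. Funct. Anal. 285 (2023), 109950.

\bibitem{FMT} M. Fickus, D. G. Mixon, J. C. Tremain, {\it Steiner equiangular tight frames,} Linear Algebra Appl. 436 (2012), 1014--1027.

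\bibitem{GM} D. V. Gorbachev, I. A. Martyanov, {\it Delsarte problem for 4-designs on the unit 3-sphere,} Chebyshevskii Sb. 23/4 (2022), 157--161.

\bibitem{KLL} H. K\"onig, D. Lewis, P.-K. Lin, {\it Finite dimensional projection constants,} Studia Math. 75/3 (1983), 341--358.

\bibitem{KT} H. K\"onig, N. Tomczak-Jaegermann, {\it Norms of minimal projections,} J. Funct. Anal. 119/2 (1994), 253--280.

\bibitem{Sch} I. J. Schoenberg, {\it Positive definite functions on spheres,} Duke Math. J. 9 (1942), 96--108.

\bibitem{STW} V. Sivashankar, Q. Tang, T. Wakhare, {\it Graph eigenvalues and projection constants,} arXiv:2608.02429 (2026).

\bibitem{W} P. Wojtaszczyk, {\it Banach Spaces for Analysts,} Cambridge University Press, Cambridge, 1991.

\end{thebibliography}

\end{document}
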